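\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Castelnuovo numbers with $n$ moving points in genus at least $2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Tarasca counted the linear series on a general curve with prescribed ramification at one unspecified point. We prove that ramification at $n$ unspecified points, and at any number of fixed general points, defines a reduced scheme of the expected dimension whenever the genus is at least $2n$. This bound involves neither the rank nor the degree, and it is optimal. In the finite case, the number of solutions is then an explicit integral over a Grassmannian.
\end{abstract}

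\maketitle

Let $C$ be a smooth complex projective curve of genus $g$. We write $G^r_d(C)$ for the variety of {\it linear series} $\ell=(L,V)$, where $L$ has degree $d$ and $V\subset H^0(C,L)$ has dimension $r+1$. For general $C$ it is smooth of dimension $\rho(g,r,d)=g-(r+1)(g-d+r)$, see \cite{ACGH}. The orders of the sections in $V$ at a point $p$ form the {\it vanishing sequence} $a^\ell(p)$. The {\it weight} of a sequence $a:0\le a_0<\dots<a_r\le d$ is $w(a):=\sum_i(a_i-i)$. By a theorem of Eisenbud and Harris \cite{EH1}, vanishing conditions at fixed general points lower the dimension by the sum of their weights.

\vskip 4pt

The problem changes when the points are allowed to move. Let $(C,x_1,\dots,x_m)$ be a general pointed curve, $m\ge0$, and fix sequences $a^1,\dots,a^n,b^1,\dots,b^m$. Consider the scheme
\[
G:=\bigl\{(p_1,\dots,p_n,\ell)\ :\ a^\ell(p_i)\ge a^i,\ \ a^\ell(x_j)\ge b^j\bigr\}\subset C^n\times G^r_d(C),
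\]
where the $p_i$ are distinct from each other and from the $x_j$. Its expected dimension is $\rho+n$, with
\[
\rho:=\rho(g,r,d)-\sum_i w(a^i)-\sum_j w(b^j).
\]

For $n=1$ and $m=0$, Farkas \cite{F} proved that $G$ is empty if $\rho<-1$, after partial results of Lehman \cite{Le}. Farkas and Tarasca \cite[Theorem 1]{FT} computed its degree when $\rho=-1$. For pencils, the expected dimension follows from the theory of Hurwitz spaces, and Lian \cite{Li} solved the enumerative problem. For $r\ge2$ and $n\ge2$ the expected dimension can fail: \cite{F} contains an example with $g=n=2$. It is also shown there that $\rho\le-2$ forces codimension at least two in $\M_{g,n}$, but this does not decide what happens on a general curve when $n\geq 2$. Our main result determines exactly when the expectation holds in all ranks.

\begin{thm}\label{main}
Let $g\ge2$. If $g\ge 2n$, then for all $r,d,m$ and all vanishing sequences, $G$ is empty or reduced of pure dimension $\rho+n$. In particular, it is empty if $\rho<-n$. At a general point of each component, the vanishing sequences are exactly the prescribed ones.

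If $g<2n$, there exist $r,d,a^1,\dots,a^n$, with $m=0$, such that $\rho<-n$ and $G\neq\emptyset$.
\end{thm}

Thus for $g\ge2n$ and $\rho=-n$ the solutions are finite in number and have multiplicity one. To count them, let $s_a:=\det(u_i^{a_j})/\det(u_i^j)$ be the Schur polynomial in $u_0,\dots,u_r$, and set
\[
F:=u_0+\dots+u_r+\sum_{\nu=1}^n t_\nu s_{a^\nu},\qquad F_i:=u_i\frac{\partial F}{\partial u_i},\qquad H:=\Bigl(u_j\frac{\partial F_i}{\partial u_j}\Bigr)_{i,j},
\]
\[
A:=\prod_{i<j}\Bigl(\frac{F_i-F_j}{u_i-u_j}\Bigr)^2\cdot\sum_{i,j}\operatorname{adj}(H)_{ij}.
\]
Here $\operatorname{adj}$ is the adjugate matrix. We view the $u_i$ as the Chern roots of the dual tautological bundle on ${\rm Gr}(r+1,d+1)$.

\begin{thm}\label{count}
If $g\ge\max\{2,2n\}$ and $\rho=-n$, the number of points of $G$ is the coefficient of $t_1\cdots t_n$ in
\[
\int_{{\rm Gr}(r+1,d+1)}A^g\,s_{b^1}\cdots s_{b^m}.
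\]
\end{thm}

Let $e_i$ be the elementary symmetric polynomials in the $u_j$, and $\delta^j_i$ the Kronecker delta. For $n=1$, one finds
\[
A=e_r+t_1\sum_{j_1<j_2}\bigl((a_{j_2}-a_{j_1})^2-1\bigr)\,s_{(a_i+1-\delta^{j_1}_i-\delta^{j_2}_i)_i}+O(t_1^2),
\]
and with $m=0$ this gives the formula of Farkas and Tarasca.

For nets with $n$ cusps, that is, $a^\nu=(0,2,3)$, put $t=\sum t_\nu$. Then
\[
A=(1+te_1+t^2e_2+t^3e_3)^2\bigl(e_2+t(e_1e_2-3e_3)+t^2e_1e_3\bigr).
\]
For instance, on a general curve of genus $5$ there are $1360$ triples $(p_1,p_2,\ell)$ with $\ell\in G^2_6(C)$ cuspidal at $p_1$ and $p_2$.

\vskip 4pt

The first part of Theorem \ref{main} is proved in \S\ref{bound}, using three lemmata whose proofs are in \S\ref{lemmata}. Theorem \ref{count} is proved in \S\ref{counting}, and the examples with $g<2n$ are in \S\ref{failure}.

\vskip 4pt

The starting point is an idea of Eisenbud and Harris \cite{EH2,EH3}, also used in \cite{F}: a hypothetical locus of exceptional curves must avoid certain families of reducible curves, and this restricts its class. For one moving point this suffices. For several points, we show that the locus would split into two disjoint pieces near the curves with a tail of genus two. Abel's theorem then imposes a relation incompatible with its class. The last residue computation is modelled on Keel's study of line bundles on the first neighbourhood of the diagonal in $C\times C$ \cite[\S3]{Ke}.

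\section{Bounding Brill-Noether special points}\label{bound}

Fix $r$ and $d$. Chow groups, Picard groups and homology are taken with rational coefficients, and moduli spaces are regarded as stacks.

Let $P$ be a finite subset of a smooth curve $C$, and let $\ell=(L,V)\in G^r_d(C)$. Put $\rho(\ell,P):=\rho(g,r,d)-\sum_{p\in P}w(a^\ell(p))$. A basis of $V$ is {\it adapted} to $p$ if its elements have distinct orders at $p$. An {\it obstruction} is a tensor $B=\sum_i s_i\otimes\omega_i$, where $(s_i)$ is a basis of $V$ and the $\omega_i$ are rational sections of $K_C\otimes L^{-1}$ regular outside $P$, such that:
\begin{enumerate}
\item[(O1)] if $B$ is written in a basis adapted to $p\in P$, each $s_i\omega_i$ is regular at $p$;
\item[(O2)] the differentials $s_j\omega_i$ have no residues;
\item[(O3)] $\sum_i s_i\omega_i=0$ and $\sum_i ds_i\,\omega_i=0$.
\end{enumerate}

This is the pointed form of the criterion of Arbarello and Cornalba \cite{AC1}. Suppose $(C,P)$ is stable, and let $\mathcal G$ be the scheme of series with the same vanishing sequences as $\ell$ over its Kuranishi space. Each $p\in P$ induces a flag on $V$. Let $\mathcal E\subset V^\vee\otimes L$ be the locally free sheaf of maps that do not decrease vanishing orders at the points of $P$. Up to ${\rm GL}(V)$, deforming $\ell$ means deforming $(C,P,L)$, the flags, and the tautological section of $\mathcal E$. By Riemann-Roch, $\dim_\ell\mathcal G\ge 3g-3+|P|+\rho(\ell,P)$. The dimension of the tangent space exceeds this bound by the dimension of the cokernel of
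\[
H^1(\mathcal A)\oplus\bigoplus_{p\in P}T\,{\rm Fl}(V)\longrightarrow H^1(\mathcal E),
\]
where $\mathcal A$ is the sheaf of first order differential operators on $L$ with symbol vanishing on $P$. Condition (O1) describes $H^0(\mathcal E^\vee\otimes K_C)$, while (O3) and (O2) say that $B$ annihilates the two summands. Hence {\it $\mathcal G$ is smooth of the expected dimension at $\ell$ if and only if $\ell$ has no nonzero obstruction.}

We call $(C,P)$ {\it $k$-general} if every $\ell$ satisfies $\rho(\ell,P)\ge-k$, and those with $\rho(\ell,P)=-k$ have no nonzero obstruction. This is an open condition. It is preserved when $k$ is increased or $P$ is made smaller. We shall prove the following for all $k\ge0$.

\vskip 4pt

\noindent $S(k)$: {\it Let $g\ge\max\{1,2k\}$ and let $(C,x_1,\dots,x_m)$ be general. For all $p_1,\dots,p_k\in C$, the curve $(C,\{x_1,\dots,x_m,p_1,\dots,p_k\})$ is $k$-general.}

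\vskip 4pt

It is enough to treat $m\ge1$, and we assume this until $S(k)$ is proved.

A stable pointed curve of compact type is {\it $k$-good} if each component $Y$ of positive genus, with its special points, is $k_Y$-general, where $k_Y\geq 0$ and $\sum k_Y\le k$. Nothing is required of the rational components.

\begin{lem}\label{good}
Let $Z\subset\Mbar_{g,N}$ be the closure of an irreducible subvariety of $\M_{g,N}$ of codimension at most $k$, none of whose points is $k$-general. Then $Z$ contains no $k$-good curve.
\end{lem}

\begin{lem}\label{base}
The statement $S(0)$ holds, and $S(1)$ holds for $(g,m)=(2,1)$.
\end{lem}

Let $\pi\colon\Mbar_{g,m+k}\to\Mbar_{g,m}$ forget $p_1,\dots,p_k$. This map is flat with reduced fibres, and we denote by $\Phi$ the homology class of a fibre. The components $X[f]$ of the fibre over $X$ are indexed by the maps $f$ from $\{1,\dots,k\}$ to the set of components of $X$. At a general point of $X[f]$, the point $p_i$ lies on $f(i)$. For a set $\Omega$ of maps, put $X[\Omega]:=\sum_{f\in\Omega}X[f]$. When $X$ acquires further nodes, $X[f]$ specializes to the sum of the components indexed by the maps refining $f$.

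A class in $H_{2k}(\Mbar_{g,m+k})$ is {\it negligible} if it is a linear combination of classes of complete subvarieties consisting of $k$-good curves. The image under a gluing map of a product of negligible classes is negligible. If $g\ge2k$ and $S(k)$ holds, then $\Phi$ is negligible.

\begin{lem}\label{cycles}
Let $k\ge1$ and $g\ge2k$, and assume $S(j)$ for $j<k$. Let $X=T\cup C\in\Mbar_{g,m}$, with $T$ and $C$ smooth of genera $2$ and $g-2$. Let $\Psi$ be the class of $X[\Omega]$, where $\Omega$ is the set of maps whose image contains $T$. Then $\Psi-\frac2g\Phi$ is negligible.
\end{lem}

We need two further remarks. First, let $X$ be a chain of subcurves $X_1,\dots,X_k$, with $k\ge2$. Cut the chain into at least two intervals, and distribute the indices $1,\dots,k$ among them, giving $j$ indices to an interval with $j$ links. The maps $f$ respecting this distribution form a {\it box}. Then:

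\vskip 2pt
\noindent $(\star)$ {\it Some integral combination of characteristic functions of boxes takes the value $1$ on every $f$ whose image meets both $X_1$ and $X_k$.}
\vskip 2pt

Indeed, let $N_j$ be the number of indices sent into $X_1\cup\dots\cup X_j$. For such an $f$ we have $N_1\ge1$ and $N_{k-1}\le k-1$, so the largest $j<k$ with $N_j\ge j$ satisfies $N_j=j$. Now apply inclusion-exclusion to the sets $\{N_j=j\}$, whose intersections are disjoint unions of boxes.

Second, $H^1(\Mbar_{h,N})=0$, and $H^2(\Mbar_{h,N})$ is generated by $\kappa_1$, the $\psi$-classes and the boundary classes \cite{AC2}. So a divisor class on the universal curve $\Mbar_{h,m+1}$, $h\ge2$, is determined by its cohomology class. It has {\it coefficients} $\alpha,\beta_1,\dots,\beta_m\in\QQ$ such that its restriction to any component $Y$ of a fibre of compact type is
\begin{equation}\label{fran}
\alpha K_Y+\sum_{x_i\in Y}\beta_ix_i\quad\text{modulo the nodes of the fibre.}
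\end{equation}
If $Y$ is very general of genus at least $2$, then $K_Y$ and the special points are independent in $\Pic(Y)$. The restriction then determines the coefficients appearing in (\ref{fran}).

\begin{proof}[Proof of $S(k)$]
We use induction, starting from Lemma \ref{base}. Suppose $S(k)$ fails for $(g,m)$. Let $Z\subset\Mbar_{g,m+k}$ be the closure of a component of the locus of smooth curves that are not $k$-general, chosen to dominate $\Mbar_{g,m}$. If $\pi|_Z$ were not generically finite, one of the $p_i$ could be taken general, against $S(k-1)$. So $Z$ has codimension $k$, and $e:=Z\cdot\Phi>0$. By Lemma \ref{good}, $Z$ has intersection zero with all negligible classes.

If $k=1$, then $(g,m)\ne(2,1)$. Apply Lemma \ref{cycles} with all the $x_i$ on $C$. By Lemma \ref{base}, $\Psi$ is negligible. Hence so is $\Phi$, a contradiction.

Now let $k\ge2$, so that $g\ge4$. Let $\alpha,\beta_i$ be the coefficients of the push-forward of $Z$ to $\Mbar_{g,m+1}$ under the map retaining $p_1$. Then
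\begin{equation}\label{total}
e=\alpha(2g-2)+\beta_1+\dots+\beta_m.
\end{equation}
Let $I$ be either $\emptyset$ or $\{1,\dots,m\}$. Take a very general curve $C$ of genus $g-2$ carrying the $x_i$ with $i\in I$, and a very general curve $(T,y)$ of genus $2$ carrying the other $x_i$. For $x\in C$, let $X_x$ be obtained by gluing $x$ to $y$. Let $f_0$ be the constant map with value $C$. For $x\ne x_i$, put
\[
D_x:=(p_1)_*\bigl(Z\cdot X_x[f_0]\bigr)\in\Pic(C),\qquad \Lambda:=\alpha K_C+\sum_{i\in I}\beta_ix_i.
\]
By Lemma \ref{cycles},
\begin{equation}\label{degree}
\deg D_x=e(g-2)/g.
\end{equation}

\vskip 4pt

{\it Step 1. We have $D_x=\Lambda+vx$ in $\Pic(C)$, for a rational number $v$.}

Consider a gluing map $\Mbar'\times\Mbar_{h,m'+|J|}\to\Mbar_{g,m+k}$, where the second factor carries the $p_i$ with $i\in J$, and $1\in J$. Let $W$ be a cycle of dimension $k-|J|$ on $\Mbar'$. Intersect $Z$ with $W\times\Mbar_{h,m'+|J|}$ and push forward to $\Mbar_{h,m'+1}$, retaining $p_1$. This gives a divisor class $\mathcal D(W)$, which depends only on the homology class of $W$. Suppose that $W$ is negligible, $|J|<k$ and $h\ge2|J|$. Then all coefficients of $\mathcal D(W)$ vanish. Indeed, we may assume that $W$ consists of $(k-|J|)$-good curves. By $S(|J|)$, the product of $W$ with a general fibre over $\Mbar_{h,m'}$ is then disjoint from $Z$.

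By (\ref{fran}), the sum of $(p_1)_*(Z\cdot X_x[f])$ over all $f$ with $f(1)=C$ equals $\Lambda$ modulo $x$. The terms with $f\ne f_0$ add up to the restriction to $C$ of a divisor class $\mathcal D'$ on the universal curve over $\Mbar_{g-2,|I|+1}$. This class is a sum of classes $\mathcal D(W)$, with $W$ formed by the points moving on $T$. We must show that the coefficients of $K_C$ and of the $x_i$ in $\mathcal D'$ vanish.

Put $X_1=T$, and degenerate $C$ to a chain $X_2,\dots,X_k$ of very general smooth curves. Here $X_k$ has genus $g-2k+2\ge2$ and carries the $x_i$ with $i\in I$, and the other links have genus $2$. The restriction of $\mathcal D'$ to $X_k$ is the sum of $(p_1)_*(Z\cdot X[f])$ over the maps $f$ that satisfy $f(1)=X_k$ and meet $X_1$. By $(\star)$, it is a combination of the same sums taken inside boxes.

Fix a box whose last interval receives the index $1$. Its sum is the restriction to $X_k$ of a class $\mathcal D(W)$ on the universal curve over the moduli space of that interval. The cycle $W$ is a product over the other intervals. An interval with $j<k$ links, other than the first and the last, has genus $2j$ and contributes $\Phi$. The first interval contributes $\Phi$ if $j=1$, and $\Psi$ if $j\ge2$. These classes are negligible by $S(j)$ and Lemma \ref{cycles}. So $\mathcal D(W)$ has zero coefficients. Thus $\mathcal D'$ restricts to zero on $X_k$ modulo the node, which proves Step 1.

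\vskip 4pt

{\it Step 2. The position of the points.}

By $S(k-1)$, there is a finite set $\Sigma\subset C\setminus\{x_i\}$ with the following property. For $x\notin\Sigma$, the curve $C$ marked by $x$, the $x_i$ and any $k-1$ further points is $(k-1)$-general. For a point of $Z$ over $X_x$, we contract the rational components and view the $p_i$ as points of $T\cup C$. We allow $x=x_i$. We claim:

\vskip 2pt
\noindent $(\star\star)$ {\it If at most one $p_i$ lies in $T\setminus\{y\}$, then at least $k-1$ of them lie in $C\setminus\{x\}$. If moreover $x\notin\Sigma$, then all $k$ lie in $C\setminus\{x\}$, and they are distinct from each other and from the $x_i$.}
\vskip 2pt

Indeed, $T$ with its special points is $1$-general by $S(1)$. By Lemma \ref{good}, $C$ with its special points is not $(k-1)$-general. So it has at least $k$ special points besides the $x_i$. If $x\notin\Sigma$, it has at least $k$ besides $x$ and the $x_i$.

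For $x\notin\Sigma\cup\{x_i\}$, the complete variety $Z\cap X_x[f_0]$ therefore lies in the affine variety $(C\setminus\{x\})^k$, and so it is finite. Thus $D_x$ is an effective divisor. Let $D\subset C\times C$, with coordinates $(x,p)$, be the closure of this family of divisors. By $(\star\star)$, $D$ meets the diagonal only at points $(x_0,x_0)$ with $x_0\in\Sigma$.

\vskip 4pt

{\it Step 3. Let $z$ be a local coordinate at $x_0\in\Sigma$, and let $q_\nu(x)$ be the points of $D_x$ that tend to $x_0$ as $x\to x_0$, repeated according to multiplicity. Then the meromorphic function
\begin{equation}\label{abel}
\sum_\nu\frac1{z(q_\nu(x))-z(x)}
\end{equation}
is holomorphic at $x_0$.}

Let $\mathcal X\to\mathcal B$ be the Kuranishi family of $X_{x_0}$. By $(\star\star)$, the fibre of $Z$ over $X_{x_0}$ is the disjoint union of two open sets. On the first, at least $k-1$ points lie in $C\setminus\{x_0\}$. On the second, at least two lie in $T\setminus\{y\}$. Since $\pi$ is proper, after shrinking $\mathcal B$ the pull-back of $Z$ splits accordingly as $Z'\sqcup Z''$. Again by $(\star\star)$, the fibre of $Z'$ over $X_x$, for $x\ne x_0$ near $x_0$, is $Z\cap X_x[f_0]$.

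So $(p_1)_*Z'$ is a divisor on the smooth space $\mathcal X$ that cuts $D_x$ on $X_x$. Subtract $\deg D_x$ times a section through a point $o\in C$ away from $x_0$. The resulting line bundle has multidegree zero. It defines a holomorphic section of the family of Jacobians over {\it all} of $\mathcal B$. Taking $\mathcal B$ contractible, we lift this to a holomorphic section $\sigma$ of the dual of the Hodge bundle.

Restrict to the bidisc in $\mathcal B$ given by the plumbing $(z-z(x))w=t$, where $w$ is a coordinate on $T$ at $y$. Choose a holomorphic differential $\omega_T$ on $T$ with value $dw$ at $y$. Let $\omega$ be a section of the Hodge bundle which, along $t=0$, equals $\omega_T$ on $T$ and $0$ on $C$. In the neck, $\omega=\phi(z-z(x),w,x)\,dw$, with $\phi$ holomorphic and $\phi(0,0,x)=1$. Hence on $C\setminus\{x\}$ we have $\omega=t\,\omega_x+O(t^2)$. The differential $\omega_x$ has its only pole at $x$, so it has no residue, and near $x_0$
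\[
\omega_x=-\frac{dz}{(z-z(x))^2}+(\text{a form holomorphic in $z$ and $x$}).
\]

The function $\langle\sigma,\omega\rangle$ is holomorphic on the bidisc. For $x\ne x_0$ and $t$ small, it is the sum of the integrals of $\omega$ from $o$ to the points of the divisor, plus a period of $\omega$. Let $x$ tend to $x_0$ along a ray, choosing the paths continuously. The period is then taken over a fixed homology class, so it is holomorphic on the bidisc. Differentiating in $t$ at $t=0$, we find that $\sum_{q\in D_x}\int_o^q\omega_x$ stays bounded. This sum differs from (\ref{abel}) by a bounded quantity, which proves Step 3.

\vskip 4pt

{\it Step 4. Conclusion.}

By (\ref{degree}), $v$ does not depend on $x$. By Step 1, for a suitable integer $N>0$ there is a rational function $\varphi(x,p)$ on $C\times C$ with divisor $N(D-v\Delta-C\times\Lambda)$ plus fibres $\{x\}\times C$. Here $\Delta$ is the diagonal. Choose a nonconstant rational function $\zeta$ on $C$. The restriction to $\Delta$ of
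\[
\frac1N\,d_p\log\Bigl(\varphi(x,p)\,(\zeta(p)-\zeta(x))^{Nv}\Bigr)
\]
is a rational differential on $C$.

We compute its residue at a point $x_0$ by factoring locally. The divisor $D$ contributes $-dz$ times (\ref{abel}), which is regular. The divisor $\Lambda$ contributes the residue $-\operatorname{ord}_{x_0}\Lambda$. The function $(\zeta(p)-\zeta(x))/(z(p)-z(x))$ is symmetric in $p$ and $x$, so it contributes $\frac v2\,d\log(d\zeta/dz)$. Since $C$ has genus $g-2$, the residue theorem gives $\deg\Lambda=v(g-3)$. By (\ref{degree}) we get $v=e/g$, and therefore
\[
\alpha(2g-6)+\sum_{i\in I}\beta_i=(g-3)\,e/g.
\]
Taking $I=\emptyset$ gives $2\alpha=e/g$. Taking $I=\{1,\dots,m\}$ then gives $\sum\beta_i=0$. Now (\ref{total}) reads $e=e(g-1)/g$, which contradicts $e>0$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
A linear series is determined up to finitely many choices by its ramification divisor. Indeed, this divisor determines $L^{r+1}$, and for fixed $L$ the Wronskian is a linear projection of the Grassmannian without base points, hence finite.

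Let $(p_1,\dots,p_n,\ell)$ be a general point of a component of $G$ of dimension $c$. Among the $p_i$ and the ramification points of $\ell$, we can thus choose $c$ points that vary independently. Say that $c'$ of them are among the $p_i$. Let $P$ consist of the $x_j$, the $p_i$ and the chosen points. By $S(n-c')$,
\[
-(n-c')\le\rho(\ell,P)\le\rho-(c-c').
\]
So $c\le\rho+n$. The opposite inequality holds because $G$ is a degeneracy locus. Hence equality holds throughout. The vanishing sequences are therefore the prescribed ones, and $\ell$ has no nonzero obstruction for $P$, nor for the smaller set $\{x_j,p_i\}$.

The total space of the schemes $G$ over $\M_{g,m}$ is thus smooth at this point. By generic smoothness, $G$ is generically reduced. It is Cohen-Macaulay, being locally a pull-back of Schubert varieties to a smooth variety in the expected codimension. So it is reduced.
\end{proof}

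\section{Proofs of the three lemmata}\label{lemmata}

We use limit linear series as in \cite{EH1}. We also use the theorem of Mukhin, Tarasov and Varchenko \cite{MTV} that Schubert varieties osculating at distinct real points of $\mathbb P^1$ meet transversally when the expected dimension is zero. It implies that on a general stable pointed rational curve, the series with $\rho=0$ have no nonzero obstruction.

\begin{proof}[Proof of Lemma \ref{good}]
Suppose $X\in Z$ is $k$-good. The intersection of $Z$ with the stratum of $X$ has codimension at most $k$ in that stratum. By openness, we may take $X$ to be a general point of one of its components.

There is a one-parameter smoothing of $X$ whose generic fibre carries a series $\ell$ with $\rho<-k$, or with $\rho=-k$ and an obstruction $B\neq0$. Make the total space smooth by inserting chains of rational curves. Let $\rho_Y$ be the adjusted Brill-Noether number of the $Y$-aspect of the limit. The Pl\"ucker formula gives $\rho_Y\ge0$ on rational components, and additivity gives
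\[
-k\ge\rho\ge\sum_Y\rho_Y\ge-\sum_Yk_Y\ge-k.
\]
So equality holds everywhere. The limit series is refined, the vanishing at the marked points does not jump, and $B$ exists.

We claim that no aspect has a nonzero obstruction. On a component $Y$ of positive genus this holds because $\rho_Y=-k_Y$. The pointed curves carrying an unobstructed series with $\rho=-k_Y$ have codimension at least $k_Y$ in moduli. These conditions use up the whole codimension $k$, so the rational components of $X$ are general and \cite{MTV} applies to them. On an inserted component, take a basis adapted to both nodes. Then the $s_i\omega_i$ are holomorphic differentials on $\mathbb P^1$, hence zero.

For each component $Y$, let $V_Y$ be the lattice of sections defining the $Y$-aspect. Write $B=\sum s_i\otimes\omega_i$ in a basis of $V_Y$. Let $v_Y$ be the smallest order along $Y$ of the relative differentials $s_i\omega_i$. It does not depend on the basis. Choose $Y$ with $v_Y$ minimal, and rescale $B$ so that $v_Y=0$. Then $B|_Y\ne0$, and it satisfies (O3). It satisfies (O1) and (O2) at the marked points, since the vanishing does not jump there.

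Let $zw=t$ be a node joining $Y=\{w=0\}$ to $Y'$. By the theory of elementary divisors, $V_Y$ has a basis $(s_i)$ such that $(t^{-c_i}s_i)$ is a basis of $V_{Y'}$. Locally $s_i=z^{c_i}h_i$, with $h_i$ nonzero on both branches. The orders at the node of the two aspects of $s_i$ add up to $d+\operatorname{ord}h_i|_Y+\operatorname{ord}h_i|_{Y'}$. The sum of the orders of a basis is at most the sum of the vanishing sequence, with equality only for an adapted basis. Since the limit is refined, the basis is adapted to the node.

As $v_{Y'}\ge0$, each $s_i\omega_i$ is a section of the relative dualizing sheaf near the node, so it has at most a simple pole on $Y$. The residue of $s_j\omega_i|_Y$ at the node is the limit of the periods of $s_j\omega_i$ around the vanishing cycle. These periods are zero by (O2), because the cycle separates. So $B|_Y$ is a nonzero obstruction, a contradiction.
\end{proof}

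\begin{proof}[Proof of Lemma \ref{base}]
On an elliptic curve $(E,x)$ we have $a_r\le d$ and $a_{r-1}\le d-2$, whence $\rho\ge0$. Given an obstruction, $s_i\omega_i$ is holomorphic and vanishes at the zeros of $s_i$ other than $x$. So it is zero unless $a_i=d$, and (O3) removes this last term. Thus $(E,x)$ is $0$-general. A rational curve with $g$ elliptic tails is therefore $0$-good, and Lemma \ref{good} gives $S(0)$.

Suppose $S(1)$ fails for $(g,m)=(2,1)$. Then some irreducible divisor in $\M_{2,2}$ dominating $\M_{2,1}$ consists of curves that are not $1$-general. Let $(C,x,p)$ be a very general point of it. We have $p+x\not\sim K_C$ by Lemma \ref{good}, since the divisor of conjugate pairs contains in its closure a curve with $x$ and $p$ on a rational bridge between two elliptic tails. The difference map on $C\times C$ is finite away from the diagonal. So $\delta:=x-p$ is not torsion, and it varies with $x$.

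Let $\ell=(L,V)\in G^r_d(C)$ and $M:=L(-(d-1)x)$. Let $J$ be the set of integers $j$ such that $M+j\delta$ is the class of a point $u_j\in C$. The points $u_j$ are distinct.

\vskip 4pt

We first show that $|J|\le3$. Otherwise we may fix four integers $j$ and obtain, on a general $C$, a holomorphic one-parameter family of relations $u_j\sim M+j\delta$ with $\dot\delta\ne0$. For $\omega\in H^0(K_C)$, the number $\omega(\dot u_j)$ is an affine function of $j$. At least three of the $\dot u_j$ are nonzero, and $\omega\ne0$ has only two zeros. So every affine function arises from a unique $\omega$.

Choose $\omega_0,\omega_1$ with $\omega_0(\dot u_j)=1$ and $\omega_1(\dot u_j)=j$. Put $\xi=\omega_1/\omega_0$ and $y=d\xi/\omega_0$. Then $y^2=h(\xi)$ with $\deg h\le6$, and $\xi(u_j)=j$. All these data depend on the parameter, and
\[
\dot\omega_0=\lambda(\xi)\omega_0,\qquad\dot\xi=-Q(\xi),\qquad\dot y=-(Q'+\lambda)y,
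\]
where $\lambda=q\xi+\cdots$ is linear and $Q=q\xi^2+\cdots$ is quadratic. Differentiating $\xi(u_j)=j$ gives $y(u_j)=Q(j)$. Hence $h=Q^2+\Pi R$, with $\Pi=\prod_j(\xi-j)$ and $\deg R\le2$. Differentiating once more gives $(\dot Q+\lambda Q)(j)=\frac12\Pi'(j)R(j)$. By Lagrange interpolation,
\begin{equation}\label{hyp}
2q^2=\sum_jR(j).
\end{equation}

Equation (\ref{hyp}) defines an irreducible hypersurface in the space $\mathbb C^6$ of pairs $(Q,R)$. On its open part where $y^2=Q^2+\Pi R$ is smooth of genus $2$, consider the condition that the points $u_j=(j,Q(j))$ satisfy $u_j-u_{j'}\sim(j-j')\delta$ for some $\delta$. This condition is closed and invariant under $(Q,R)\mapsto(cQ,c^2R)$. It holds for a four-dimensional family in $\M_{2,4}$, so it holds identically.

Now take $Q=0$, and take $R$ general in the base point free pencil $\sum_jR(j)=0$. The $u_j$ are then four distinct Weierstrass points. Their differences give at least three points of order two in the cyclic group generated by $\delta$, which is absurd. So $|J|\le3$.

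\vskip 4pt

Choose a basis of $V$ adapted to both $p$ and $x$. Write $\operatorname{div}s_i=a_ip+b_ix+E_i$, with $E_i$ of degree $d_i$ and disjoint from $p$ and $x$. Then
\[
\rho(\ell,\{p,x\})=2-\sum_i(2-d_i).
\]
If $d_i=1$, then $a_i\in J$, with $u_{a_i}=E_i$. If $d_i=0$, then $a_i,a_i-1\in J$, with $u_{a_i}=x$ and $u_{a_i-1}=p$. All these elements of $J$ are distinct, so $\rho\ge-1$. If $\rho=-1$, they exhaust $J$, and $d_i\le2$ for all $i$.

Let $\rho=-1$ and let $B$ be an obstruction. The differential $\eta_i=s_i\omega_i$ is holomorphic and vanishes on $E_i$. If $d_i=2$ and $\eta_i\ne0$, then $a_i\in J$ and $u_{a_i}$ is conjugate to $x$. This forces $u_{a_i}=p$, which was excluded. So only indices with $d_i\le1$ occur in $B$.

With at most two nonzero terms, (O3) implies $B=0$. Otherwise there are three terms, all with $d_i=1$. Now $\sum\eta_i=0$, and the polar parts of $\sum\eta_i\,d\log s_i=0$ show that $\sum a_i\eta_i$ vanishes at $p$ and at $x$. As $p+x\not\sim K_C$, we get $\sum a_i\eta_i=0$. The three $\eta_i$ are therefore proportional. They vanish at the three distinct points $E_i$, so they are zero. Hence $(C,x,p)$ is $1$-general, a contradiction.
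\end{proof}

\begin{proof}[Proof of Lemma \ref{cycles}]
Take any curve of compact type in $\Mbar_{g,m}$ with $s$ distinguished unmarked elliptic tails. Let $\Phi_s$ be the class of the cycle indexed by the maps that meet all $s$ tails. These cycles vary in a flat family over a connected base, so the class depends only on $s$, and $\Phi_0=\Phi$. We prove by induction on $k$ that
\begin{equation}\label{tails}
\Phi_s\ \ (s\ge2)\quad\text{and}\quad\Phi-g\Phi_1\quad\text{are negligible.}
\end{equation}
For $j<k$ moving points and genus at least $2j$, (\ref{tails}) and $S(j)$ show that {\it all} the $\Phi_s$ are negligible.

Let $X$ be a chain $X_1,\dots,X_k$, where each $X_i$ is a rational curve with two elliptic tails, except that $X_k$ has $g-2k+2$ tails and carries the marked points. Let $s\ge2$. If $k=1$, then $\Phi_s=0$. If $k\ge2$, choose the distinguished tails so that one lies in $X_1$ and one in $X_k$. By $(\star)$, $\Phi_s$ is a combination of the classes obtained by restricting to boxes. Each of these is a product of classes $\Phi_{s'}$, attached to intervals with $j<k$ links and genus at least $2j$. So $\Phi_s$ is negligible.

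The maps that meet no tail of $X$ index a cycle of $0$-good curves. Inclusion-exclusion shows that $\Phi-\sum_{s\ge1}(-1)^{s-1}\binom gs\Phi_s$ is negligible, and (\ref{tails}) follows.

Finally, take $C$ general and degenerate $T$ to a rational curve with two elliptic tails. A map that meets the rational curve but neither tail sends at most $k-1$ indices to $C$. It indexes a cycle of good curves, by $S(k-1)$. Thus $\Psi-(2\Phi_1-\Phi_2)$ is negligible, and we conclude by (\ref{tails}).
\end{proof}

\section{Counting Brill-Noether special points}\label{counting}

We prove Theorem \ref{count}. The corrections along the diagonals are organized as in Kazarian's multisingularity formulas \cite{Ka}. The shape of the answer was suggested by Lian's formula for pencils in genus one \cite{Li}.

Put $p_{n+j}=x_j$ and $a^{n+j}=b^j$, and fix $M\gg0$. Let $\mathfrak S$ be the stack classifying the following data: a finite scheme $D$ with $n+m$ points $p_\nu$, locally isomorphic to $\{\prod_\nu(x-p_\nu)^M=0\}\subset\mathbb A^1$; a line bundle $L$ on $D$; and a vector space $V$ of dimension $r+1$. It is the quotient of $\mathbb A^{n+m}$ by the smooth groupoid of changes of coordinate, trivialization and basis.

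The stack $\mathfrak S$ has one point for each partition $\mathcal P$ of $\{1,\dots,n+m\}$, recording which $p_\nu$ coincide. The cohomology of the corresponding stratum is freely generated by the Chern classes of $V$ and, for each block $I\in\mathcal P$, the classes $K_I$ and $\xi_I$ of the cotangent line and of $L$ at that point. The Euler class of its normal bundle is $\prod_I(-K_I)^{|I|-1}$, which is not a zero divisor. By the Gysin sequence, as in \cite{AB}, a class on $\mathfrak S$ is determined by its restrictions to the strata.

In the vector bundle ${\rm Hom}(V,H^0(D,L))$ over $\mathfrak S$, let $Y$ be the closure of the locus where the $p_\nu$ are distinct and the vanishing sequences are $a^\nu$. Along $Y$, the Wronskian vanishes on $\sum w(a^\nu)p_\nu$. Evaluation on the divisor $M\sum p_\nu$ maps $C^n\times G^r_d(C)$ to this bundle. A point in the preimage of $Y$ at which two of the $p_\nu$ coincide would give a series with adjusted Brill-Noether number at most $-n$ and at most $n-1$ moving points. This is excluded by $S(n-1)$. So by Theorem \ref{main}, the number of points of $G$ is the degree of the pull-back of $[Y]$.

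\vskip 4pt

Let $z_0,\dots,z_r$ be the Chern roots of $V^\vee$, and put $\Delta(z)=\prod_{i<j}(z_j-z_i)$. Define a linear operator $*$ on symmetric polynomials by
\[
s_a^*(z,K):=\det\bigl(z_i(z_i+K)\cdots(z_i+(a_j-1)K)\bigr)\big/\Delta(z).
\]
By pushing forward from the flag bundle of $V$, the condition of vanishing sequence at least $a$ at one point has class $s_a^*(z+\xi,K)$. We claim that $[Y]$ restricts on the stratum of $\mathcal P$ to
\begin{equation}\label{restr}
\prod_{I\in\mathcal P}\Bigl(\prod_{\nu\in I}s_{a^\nu}\Bigr)^*(z+\xi_I,K_I).
\end{equation}
Near the stratum, $Y$ is a product over the blocks, so it suffices to treat one block. By the condition on the Wronskian, the restriction is supported on the Schubert loci of weight $\sum w(a^\nu)$, which have the same codimension as $Y$. So it is a linear combination of the corresponding classes $s_a^*$. To find the coefficients, set $K=\xi=0$, that is, pull back to the affine space of the $p_\nu$. There the class is constant, and it equals $\prod s_{a^\nu}(z)$. This proves (\ref{restr}).

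Let $t_\nu^2=0$ for $1\le\nu\le n+m$, and include all these variables in $F$ for the moment. Define $\phi=\sum_I\phi_I(z,K)\prod_{\nu\in I}t_\nu$ by
\[
e^{-\phi/K}=\bigl(e^{-\sum t_\nu s_{a^\nu}/K}\bigr)^*.
\]
For distinct $z_i>0$ and $K>0$, Euler's Gamma integral writes the right-hand side as
\[
\frac1{\Delta(z)}\cdot\frac{\int\Delta(u)\,e^{(\sum z_i\log u_i-F(u))/K}\prod du_i/u_i}{\int e^{(\sum z_i\log u_i-\sum u_i)/K}\prod du_i/u_i},
\]
with integrals over the positive orthant. As $K\to0$, we may cut off the integrals near $u=z$ with an exponentially small error in each coefficient. We then treat the $t_\nu$ as small parameters and apply Laplace's method. The result is that $\phi=\phi^0+K\phi^1+\cdots$ is a polynomial in $K$, with
\[
\phi^0=F(u)-\sum_i z_i+\sum_i z_i\log\frac{z_i}{u_i},\qquad e^{2\phi^1}=\frac{\Delta(z)^2\det H}{\Delta(u)^2\prod_i z_i}.
\]
From now on, $u$ denotes the solution of $F_i(u)=z_i$.

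Let $\Delta_I$ be the class of the diagonal where the points of $I$ coincide. Then
\[
[Y]=\sum_{\mathcal P}\prod_{I\in\mathcal P}\Delta_I\,\phi_I(z+\xi_I,K_I),
\]
because both sides restrict to (\ref{restr}) on every stratum.

\vskip 4pt

We now integrate over $C^n$. Normalize the Poincar\'e bundle to be trivial along one point of $C$. Its class is $\xi=d\eta+\gamma$, where $\eta$ is the class of a point, $\gamma^2=-2\eta\theta$ and $\eta\gamma=0$, see \cite[\S VIII.2]{ACGH}. Put $\partial=\sum_i\partial/\partial z_i$. A block without fixed points contributes
\[
d\,\partial\phi_I^0-\theta\,\partial^2\phi_I^0+(2g-2)\phi_I^1.
\]
A block with one fixed point contributes $\phi^0_I$, and a block with more contributes zero. Furthermore,
\[
\partial\phi^0=\sum_i\log\frac{z_i}{u_i},\qquad\partial^2\phi^0=\sum_i\frac1{z_i}-\sum_{i,j}(H^{-1})_{ij},\qquad\frac{\partial\phi^0}{\partial t_{n+j}}=s_{b^j}(u).
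\]
Set $t_{n+1}=\dots=t_{n+m}=0$. The push-forward of $[Y]$ to $G^r_d(C)$ is the coefficient of $t_1\cdots t_n$ in
\[
\Xi:=\prod_i\Bigl(\frac{z_i}{u_i}\Bigr)^d\,e^{\theta\left(\sum(H^{-1})_{ij}-\sum1/z_i\right)}\Bigl(\frac{\Delta(z)^2\det H}{\Delta(u)^2\prod z_i}\Bigr)^{g-1}\prod_js_{b^j}(u).
\]

Write ${\rm Res}$ for the coefficient of $\prod dz_i/z_i$, and put $\epsilon=(-1)^{r(r+1)/2}/(r+1)!$. The variety $G^r_d(C)$ is the zero locus of a section of a sum of copies of $V^\vee$ on the Grassmann bundle of a vector bundle with Chern class $e^{-\theta}$ over $\Pic^d(C)$, see \cite[Chapters IV and VII]{ACGH}. The push-forward formula for Grassmann bundles gives
\[
\int_{G^r_d(C)}\Xi=\epsilon\int_{\Pic^d(C)}{\rm Res}\ \Xi\,\Delta(z)^2\prod_iz_i^{g-d-1}e^{\theta/z_i}dz_i.
\]
Now use $\theta^g=g!$, and change variables by $\prod dz_i=\det H\prod du_i/u_i$. This preserves the residue, since $z_i/u_i-1$ is nilpotent. We obtain
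\[
\epsilon\ {\rm Res}\ A^g\prod_js_{b^j}(u)\,\Delta(u)^2\prod_iu_i^{-d-1}du_i=\int_{{\rm Gr}(r+1,d+1)}A^g\prod_js_{b^j}.
\]
Theorem \ref{count} follows.\hfill$\square$

\section{Failure of the expected dimension in genus less than $2n$}\label{failure}

We prove the second part of Theorem \ref{main} by extending the genus two example of \cite{F}.

Let $C$ be a general curve of genus $g\ge2$, and let $p_1$ be a Weierstrass point. Let $f$ be a function of degree $g$ whose only pole is $p_1$. It has $3g-1$ further ramification points $p_2,\dots,p_{3g}$. These are distinct and simple, since otherwise the covers would depend on fewer than $3g-3$ parameters.

Suppose $g/2<n\le3g$. The net $\langle1,f,f^2\rangle$ has degree $2g$. Its vanishing sequence is $(0,g,2g)$ at $p_1$, and $(0,2,4)$ at $p_2,\dots,p_n$. For these conditions,
\[
\rho=(4g-6)-(3g-3)-3(n-1)=g-3n<-n.
\]

Suppose $n>3g$. Take the series $\langle1,f,\dots,f^r\rangle$ of degree $rg$, with its vanishing sequences at $p_1,\dots,p_{3g}$ and trivial conditions at the remaining points. All its ramification is then prescribed, and the Pl\"ucker formula gives $\rho=-r(r+2)g$. This is less than $-n$ for large $r$.

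In both cases $G$ is nonempty although its expected dimension is negative. This completes the proof of Theorem \ref{main}.

\end{document}
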